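\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\def\NN{{\mathbb N}}\def\PP{{\mathbb P}}\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\sC{{\sf C}}\def\s{\sigma}\def\e{\varepsilon}
\def\Ext{\operatorname{Ext}}\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}\def\End{\operatorname{End}}
\def\Pic{\operatorname{Pic}}\def\rk{\operatorname{rk}}
\def\Projnc{\operatorname{Proj}_{nc}}

\begin{document}

\title{Finite maps onto non-commutative projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
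Let $A$ be a three-dimensional Sklyanin algebra. We show that the direct
summand theorem holds for $A$ if and only if $A$ is not finite over its
center. In that case every finite graded ring extension $A \subset R$ splits
as a map of one-sided $A$-modules. The reason is that every torsion-free
graded bimodule that is finitely generated on both sides has finite
codimension in a bimodule that is free on both sides. It also follows that,
for $R$ prime, the map $\Projnc R \to \Projnc A$ is faithfully flat and the
direct image of the structure sheaf is a sum of line bundles. In the other
direction, the direct summand theorem fails for every noetherian
Artin--Schelter regular algebra of dimension at least three that is finite
over its center. For ${\mathbb C}[x,y,z]$ it fails even for an extension that
is a connected graded domain.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of any characteristic.
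Let $A$ be a connected graded noetherian $k$-algebra. A {\sf finite extension}
of $A$ is an $\NN$-graded algebra $R$ that contains $A$ as a graded subalgebra
and is finitely generated as a left and as a right $A$-module. Smith
\cite[Corollary 3.4]{Sm} attaches to such an extension an affine map
$$
f:\Projnc R \to \Projnc A,
$$
with $f^*$ given by $-\otimes_A R$ and $f_*$ by restriction. These maps play
the role of finite covers. This paper is about the finite covers of a smooth
non-commutative space.

The basic commutative result is the direct summand theorem, proved by Hochster
\cite{H} over a field and by Andr\'e \cite{An} in general: a regular ring is a
direct summand of each of its commutative module-finite extensions. We say that
$A$ is a {\sf splinter} if it is a direct summand of every finite extension,
as a left module and as a right module. We ask which Artin--Schelter regular
algebras are splinters.

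The results of \cite{Sm} agree with their commutative models, but the answer to
this question does not. Theorem \ref{thm.PI} shows that a noetherian regular
algebra of dimension at least three that is finite over its center is
{\it never} a splinter. Even the polynomial ring is excluded, because $R$ need
not be commutative; in Example \ref{eg.domain} it is an order in a quaternion
division algebra.

Theorem \ref{thm.split} shows that the direct summand theorem does hold for
the generic non-commutative projective plane. Let $A$ be a three-dimensional
Sklyanin algebra, with elliptic curve $E$ and automorphism $\s$. If $\s$ has
infinite order, then $A$ is a splinter. Corollary \ref{cor.iff} combines the
two theorems: $A$ is a splinter exactly when it is not finite over its center.

Theorem \ref{thm.split} follows from our main result, Theorem \ref{thm.free}.
This says that, when $\s$ has infinite order, a torsion-free graded
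$A$-bimodule that is finitely generated on both sides is free on both sides
after a finite dimensional enlargement. The plane $X=\Projnc A$ has many vector
bundles that are not sums of the $\cO_X(n)$ \cite{dNV,NS}, but none of them
comes from such a bimodule. Corollary \ref{cor.flat} deduces that a finite
cover $f:Y \to X$ with prime coordinate ring is flat, that $f_*\cO_Y$ is a sum
of line bundles, and that $H^1(Y,\cO_Y(n))=0$ for all $n$. All three statements
are false for covers of $\PP^2$, since every projective surface is such a cover.

The proof takes place on $E$. It is known from the work of de Naeghel and Van
den Bergh \cite{dNV} and Nevins and Stafford \cite{NS} that the second Chern
class of an $A$-module is recorded by the determinant of its restriction to
$E$. A bimodule has a left and a right restriction. We compare their
determinants and obtain a formula for the second Chern class. We then show that
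this formula is the case of equality in an inequality of Bogomolov type, and
that equality forces freeness. In Section \ref{sect.curve} we use sheaf
bimodules in the sense of \cite{AV,VdB}, and we follow Artin and Stafford
\cite{AS} in generating sheaves by the graded pieces of a module. The relation
between slopes and translations found there is the one familiar from Mukai's
semi-homogeneous bundles \cite{Mu}. The counterexamples violate Hochster's
monomial criterion \cite{H}.

Our positive results are confined to dimension three and to graded extensions.
We do not know whether the higher dimensional Sklyanin algebras that are not
finite over their centers are splinters.

\section{Definitions and preliminaries}
\label{sect.defns}

All modules and bimodules are $\ZZ$-graded, and $k$ acts centrally on
bimodules. A bimodule is {\sf finite} if it is finitely generated on each side.
The word {\sf torsion} refers to the non-zero elements of a domain.
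The category of modules over $\Projnc A$ is the category of graded right
$A$-modules modulo direct limits of finite dimensional ones \cite{AZ,Sm}.

A connected graded noetherian algebra $A$ is {\sf regular of dimension $n$} if
it has global dimension $n$ and, on each side, $\Ext^i_A(k,A)$ is zero for
$i \ne n$ and one-dimensional for $i=n$. In that case $\Tor^A_n(M,k)$ is a
shift of the socle of $M$. Hence a finitely generated module with zero socle
has projective dimension less than $n$; see \cite[Section 2]{ATV2}.

\medskip
{\bf Twisted homogeneous coordinate rings.}
Let $E$ be an elliptic curve with function field $K$. Write $T_u$ for
translation by $u \in E$, and fix $\s=T_s$. Let $\cL \subset K$ be an
invertible sheaf of degree $d>0$. Define $\cL_n \subset K$ for $n \in \ZZ$ by
$\cL_0=\cO_E$ and $\cL_{n+1}=\cL_n \cdot \s^{n*}\cL$. Thus
$\s^{m*}\cL_n=\cL_{m+n}\cL_m^{-1}$. Let $Q=K[t,t^{-1}]$ with
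$t\phi=(\phi\circ\s)t$ for $\phi\in K$, and set
$$
B=B(E,\cL,\s):=\bigoplus_{n \ge 0} H^0(E,\cL_n)t^n \subset Q.
$$

We need the following results of Artin and Van den Bergh
\cite[Theorems 1.3 and 1.4]{AV}. The ring $B$ is a noetherian domain, and $Q$
is its graded quotient ring. There is an exact functor $N \mapsto N^r$ from
finitely generated right $B$-modules to coherent sheaves on $E$ such that, in
large degree, $N$ agrees with $\bigoplus_n H^0(N^r \otimes \cL_n)$. The same
theorem for the opposite ring gives an exact functor $N \mapsto N^\ell$ on left
modules, with $\cL_{-n}^{-1}$ in place of $\cL_n$. If $N$ is torsion-free, its
sheaf is a subsheaf of the degree zero part of $N \otimes_B Q$, respectively
$Q \otimes_B N$, and for $n \gg 0$
\begin{equation}
\label{eq.gen}
N_nt^{-n} \hbox{ generates } N^r\cL_n,
\qquad\hbox{respectively}\qquad
t^{-n}N_n \hbox{ generates } \cL_{-n}^{-1}N^\ell.
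\end{equation}
For example,
\begin{equation}
\label{eq.shifts}
B(-a)^r \cong \cL_a^{-1}, \qquad B(-a)^\ell \cong \cL_{-a}.
\end{equation}
By Riemann--Roch the Hilbert function of a finitely generated $B$-module is
eventually a polynomial of degree at most one with integer coefficients. It is
bounded exactly when the module is torsion.

If $\s$ has infinite order, then every non-zero graded two-sided ideal of $B$
has finite codimension. Indeed, in large degree such an ideal is the ideal of a
proper $\s$-invariant closed subscheme of $E$ \cite[Lemma 4.4]{AS}.

We write $\Pic E$ additively. There is a group isomorphism
$\iota:E \to \Pic^0E$ such that
\begin{equation}
\label{eq.square}
T_u^*D=D+\deg(D)\,\iota(u) \qquad \hbox{for all } D \in \Pic E.
\end{equation}
Put $\e:=d\,\iota(s) \in \Pic E \otimes \QQ$. Then $\e \ne 0$ if and only if
$\s$ has infinite order. By (\ref{eq.square}),
$[\cL_n]=n[\cL]+\frac12 n(n-1)\e$ for all $n \in \ZZ$, so
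\begin{equation}
\label{eq.asq}
[\cL_{-a}]+[\cL_a]=a^2\e.
\end{equation}

\medskip
{\bf Elliptic regular algebras.}
An {\sf elliptic regular algebra} is a regular algebra $A$ of dimension three
having a homogeneous central non-zero-divisor $g$, of degree $e>0$ say, such
that $A/gA \cong B(E,\cL,\s)$. The main examples are the three-dimensional
Sklyanin algebras \cite{ATV1}; the quadratic ones have $(d,e)=(3,3)$ and the
cubic ones have $(d,e)=(2,4)$. The opposite of an elliptic regular algebra is
again one, with automorphism $\s^{-1}$.

Since $B$ is a domain so is $A$, and $\dim A_n=dn^2/2e+O(n)$. A finitely
generated $A$-module $M$ is therefore torsion if and only if $\dim M_n=O(n)$.

\begin{lemma}
\label{lem.torsion}
Let $A$ be an elliptic regular algebra and $B=A/gA$. Let $C,C' \in \{A,B\}$.
Let $N$ be a finite $C$-$C'$-bimodule and $T$ its torsion submodule as a right
$C'$-module.
\begin{enumerate}
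\item $T$ is a sub-bimodule whose right annihilator in $C'$ is non-zero.
\item If $C=C'$, then $T$ is also the torsion submodule of the left module $N$.
\item If $C'=B$ and $\s$ has infinite order, then $T$ is finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It is clear that $T$ is a sub-bimodule. Write $T=Ct_1+\cdots+Ct_m$. The
right annihilator of $T$ is the intersection of those of the $t_i$. A finite
intersection of non-zero right ideals in a noetherian domain is non-zero.

(2) Whether a finitely generated module is torsion depends only on its Hilbert
function. Hence $T$ is torsion on the left. The other inclusion follows by
symmetry.

(3) By (1), $T$ is finitely generated over a finite dimensional quotient of $B$.
\end{proof}

\section{Bimodules over an elliptic curve}
\label{sect.curve}

In this section $B=B(E,\cL,\s)$ is the quotient of an elliptic regular algebra,
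and $\s$ has infinite order. If $\cG$ is a non-zero vector bundle on $E$ we put
$$
c(\cG):=-\frac{\deg \cG}{d \cdot \rk \cG}.
$$
The normalization is such that $c(\cL_a^{-1})=a$.

\begin{proposition}
\label{prop.curve}
Let $N$ be a finite $B$-$B$-bimodule. Then $N^r$ has a finite filtration whose
factors $\cG_\nu$ are semistable vector bundles such that
$$
\det N^\ell-\det N^r=\sum_\nu \rk(\cG_\nu)\,c(\cG_\nu)^2\,\e
$$
in $\Pic E \otimes \QQ$.
\end{proposition}

We first show that $N^\ell$ and $N^r$ are the two direct images of one sheaf on
$E \times E$. Write $p_1$ and $p_2$ for the projections, and define
$$
\Psi(\cF):=(\s\times\s)^*\cF \otimes p_1^*\cL \otimes p_2^*\cL^{-1}.
$$

\begin{lemma}
\label{lem.kernel}
Let $N$ be a finite $B$-$B$-bimodule. There is a coherent sheaf $\cN$ on
$E \times E$, whose support is finite over each factor, such that
$$
p_{1*}\cN \cong N^\ell, \qquad p_{2*}\cN \cong N^r, \qquad \Psi\cN \cong \cN.
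$$
\end{lemma}
\begin{proof}
By Lemma \ref{lem.torsion} we may assume that $N$ is torsion-free on both
sides. A non-zero homogeneous element of $B$ acts injectively on the left of
$N \otimes_B Q$. This is a module of finite rank over the graded division ring
$Q$, so the action is bijective. Hence $N \otimes_B Q$ is a $Q$-$Q$-bimodule.
The same holds for $Q \otimes_B N$, so both equal $Q \otimes_B N \otimes_B Q$.

Let $V$ be the degree zero part of this bimodule. It is a
$K \otimes_k K$-module of finite dimension on each side. We view it as a
quasi-coherent sheaf on $E \times E$, with the first factor acting on the left.
This sheaf is concentrated at the generic points of finitely many curves, each
dominating both factors. The bijection $\theta(v)=tvt^{-1}$ of $V$ is
semilinear with respect to $\s \times \s$.

Choose $n_0$ such that (\ref{eq.gen}) holds for $n \ge n_0$. For integers $i,j$
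with $i+j \ge n_0$ set
$$
W_{ij}:=t^{-i}N_{i+j}t^{-j} \subset V,
$$
and let $\cN_{ij}$ be the coherent $\cO_{E \times E}$-submodule of $V$
generated by $W_{ij}$. Then $\theta(W_{ij})=W_{i-1,j+1}$.

By (\ref{eq.gen}), the right $\cO_E$-module generated by $W_{0,n+1}$ is
$\s^{n*}\cL$ times that generated by $W_{0,n}$. Take $n=i+j$ and apply
$\theta^{-i}$. This gives the first of the equalities
$$
\cN_{i,j+1}=\cN_{ij}\cdot p_2^*(\cL_{j+1}\cL_j^{-1}),
\qquad
\cN_{i+1,j}=\cN_{ij}\cdot p_1^*(\cL_{-i}\cL_{-i-1}^{-1}),
$$
and the second is its left-handed version. Therefore
$$
\cN:=\cN_{ij}\cdot p_1^*\cL_{-i}\cdot p_2^*\cL_j^{-1}
$$
does not depend on $(i,j)$. The map $\theta$ gives an isomorphism
$(\s\times\s)^*\cN_{ij} \cong \cN_{i-1,j+1}$. Since
$\s^*\cL_n=\cL_{n+1}\cL^{-1}$, this says that $\Psi\cN \cong \cN$.

Let $Z$ be the scheme-theoretic support of $\cN$. It is finite over each
factor. Choose $m$ such that all fibers of $p_2|_Z$ have length less than $md$.
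These fibers are subschemes of $E$, and $H^0(\cL_m)$ surjects onto the sections
of $\cL_m$ over each of them. By Nakayama's lemma
$$
H^0(\cL_m) \otimes_k \cO_E \to p_{2*}(p_1^*\cL_m|_Z)
$$
is surjective. Since $p_2|_Z$ is affine, it follows that for $n \ge n_0+m$ the
space $H^0(\cL_m)W_{-m,n}$ generates
$$
p_{2*}(p_1^*\cL_m\cdot\cN_{-m,n})=p_{2*}\cN_{0,n}
$$
as a right $\cO_E$-module. Now $H^0(\cL_m)W_{-m,n}=B_mN_{n-m}t^{-n}$ is
contained in $W_{0,n}$, which consists of sections of $p_{2*}\cN_{0,n}$. So
$W_{0,n}$ generates this sheaf too. By (\ref{eq.gen}),
$$
N^r\cL_n=p_{2*}\cN_{0,n}=(p_{2*}\cN)\cL_n.
$$
Thus $N^r=p_{2*}\cN$. By symmetry $N^\ell=p_{1*}\cN$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.curve}]
Let $\cN$ be as in the lemma. Its support is stable under $\s\times\s$. Because
$\s$ has infinite order, the orbit of a point $(y+u,y)$ is dense in the graph
$$
\Gamma_u:=\{(y'+u,y') \; | \; y' \in E\}.
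$$
The support is therefore a finite disjoint union of such graphs.

Decompose $\cN$ accordingly, and filter the summand on $\Gamma_u$ by the powers
of the ideal of $\Gamma_u$. Each factor $\cG$ is an $\cO_{\Gamma_u}$-module
with $\Psi\cG \cong \cG$. Identify $\Gamma_u$ with $E$ by $p_2$. Then
$p_1=T_u$, and
\begin{equation}
\label{eq.equiv}
\s^*\cG \otimes T_u^*\cL \otimes \cL^{-1} \cong \cG.
\end{equation}
The torsion subsheaf of $\cG$ has finite $\s$-stable support, so it is zero.
The operation on the left of (\ref{eq.equiv}) preserves ranks and degrees, so
the Harder--Narasimhan factors of $\cG$ also satisfy (\ref{eq.equiv}).

We now have a filtration of $\cN$ by semistable bundles on graphs that satisfy
(\ref{eq.equiv}). The functors $p_{1*}$ and $p_{2*}$ are exact on these
sheaves, so we may treat one factor $\cG$ at a time. Put $\rho=\rk\cG$ and
$c=c(\cG)$, so that $\deg\cG=-\rho dc$. Taking determinants in
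(\ref{eq.equiv}) and using (\ref{eq.square}) gives
$$
-\rho dc\,\iota(s)+\rho d\,\iota(u)=0.
$$
Hence $\iota(u)=c\,\iota(s)$ in $\Pic E \otimes \QQ$. Since
$p_{1*}\cG=T_{-u}^*\cG$,
$$
\det p_{1*}\cG-\det p_{2*}\cG=-\deg(\cG)\,\iota(u)=\rho c^2\e.
$$
Summing over the factors completes the proof.
\end{proof}

\section{Finite maps onto an elliptic plane}
\label{sect.plane}

In this section $A$ is an elliptic regular algebra whose automorphism $\s$ has
infinite order, and $B=A/gA$.

\begin{theorem}
\label{thm.free}
Let $M$ be a finite torsion-free $A$-$A$-bimodule. Then $M$ has finite
codimension in a finite bimodule $\widetilde M$ that is free as a left and as a
right $A$-module.
\end{theorem}

The proof uses three lemmas. The first constructs $\widetilde M$. Let $Q(A)$ be
the graded quotient ring of $A$, and define
\begin{equation}
\label{eq.hull}
\widetilde M:=\{m \in M \otimes_A Q(A) \; | \; mA_{\ge n} \subset M
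\hbox{ for } n \gg 0\}.
\end{equation}

\begin{lemma}
\label{lem.hull}
$\widetilde M$ is a finite torsion-free bimodule, $\widetilde M/M$ is finite
dimensional, and the right module $\widetilde M$ has projective dimension at
most one.
\end{lemma}
\begin{proof}
It is clear that $\widetilde M$ is a bimodule and is torsion-free on the right.
Since $A$ is an Ore domain on both sides, there is a finitely generated free
right module $F$ with $M \subset F \subset M \otimes_A Q(A)$. Because
$\Ext^1_A(k,F)=0$, the module $(M \otimes_A Q(A))/F$ has zero socle. Hence
$\widetilde M \subset F$. Thus $\widetilde M/M$ is finitely generated, and so is
finite dimensional. It follows that $\widetilde M$ is a finite bimodule, and by
Lemma \ref{lem.torsion} it is torsion-free on the left. Finally,
$F/\widetilde M$ has zero socle, so has projective dimension at most two.
\end{proof}

The second lemma compares the two restrictions of $M$ to $E$. Let $\sC$ be the
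category of finite $A$-$A$-bimodules that are killed on each side by a power of
$g$. Let $\overline{\sC}$ be its quotient by the finite dimensional bimodules.

\begin{lemma}
\label{lem.two}
Both $M/Mg$ and $M/gM$ belong to $\sC$, and they have the same class in the
Grothendieck group $K_0(\overline{\sC})$.
\end{lemma}
\begin{proof}
Let $N$ be the quotient of $M/Mg$ by the sub-bimodule of elements killed on the
left by a power of $g$. Then $N$ is a finite $A$-$B$-bimodule on which $g$ acts
injectively on the left. Its Hilbert function is eventually a polynomial of
degree at most one, so that of $N/gN$ is bounded. By Lemma
\ref{lem.torsion}(3), $N/gN$ is finite dimensional. Hence the Hilbert function
of $N$ is bounded, and the same lemma shows that $N$ is finite dimensional.
Since $g$ acts injectively, $N=0$. As $M/Mg$ is finitely generated, it follows
that $M/Mg \in \sC$. By symmetry $M/gM \in \sC$.

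Put $U=(gM \cap Mg)/gMg$ and $U'=M/(gM+Mg)$. Left multiplication by $g$ gives an
exact sequence of bimodules
$$
0 \to U \to (M/Mg)(-e) \to M/Mg \to U' \to 0.
$$
Right multiplication by $g$ gives the same sequence with $M/gM$ in place of
$M/Mg$. Let $\tau$ be the operator on $K_0(\overline{\sC})$ induced by the shift
$(-1)$. We obtain
$$
(1-\tau^e)\bigl([M/Mg]-[M/gM]\bigr)=0.
$$

Every object of $\sC$ is filtered by finite $B$-$B$-bimodules. By Lemma
\ref{lem.torsion}(3), an infinite dimensional object therefore has Hilbert
polynomial $\alpha n+\beta$ with $\alpha$ a positive integer. So the objects of
$\overline{\sC}$ have finite length, and no simple object is isomorphic to a
non-trivial shift of itself. Thus $K_0(\overline{\sC})$ is a free
$\ZZ[\tau,\tau^{-1}]$-module, and we may cancel $1-\tau^e$.
\end{proof}

The third lemma is the inequality mentioned in the introduction.

\begin{lemma}
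\label{lem.convex}
Let $\cF$ be a vector bundle on $E$ having a filtration with semistable factors
$\cG_\nu$. Write $\rho_\nu=\rk\cG_\nu$ and $c_\nu=c(\cG_\nu)$. Suppose there is
an exact sequence
$$
0 \to \bigoplus_j \cL_{b_j}^{-1} \to \bigoplus_i \cL_{a_i}^{-1} \to \cF \to 0
$$
in which the first term is non-zero, and the component
$\cL_{b_j}^{-1} \to \cL_{a_i}^{-1}$ is zero whenever $a_i \ge b_j$. Then
$$
\sum_i a_i^2-\sum_j b_j^2<\sum_\nu \rho_\nu c_\nu^2.
$$
\end{lemma}
\begin{proof}
For $x \in \RR$ write $x_+=\max(x,0)$. For a vector bundle $\cG$ define
$$
D_x(\cG):=\frac{\deg\cG}{d}+x\rk\cG,
\qquad
h_x(\cG):=\max_{\cG' \subset \cG} D_x(\cG'),
$$
where $\cG'$ runs over all subsheaves, including zero. The function $D_x$ is
additive on short exact sequences, so $h_x$ is subadditive. If $\cG$ is
semistable, then $h_x(\cG)=\rk(\cG)(x-c(\cG))_+$.

Let $\cF_x$ and $\cK_x$ be the image and the kernel of
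$\bigoplus_{a_i<x}\cL_{a_i}^{-1} \to \cF$. Then $\cK_x$ is a subsheaf of
$\bigoplus_j \cL_{b_j}^{-1}$, so
\begin{equation}
\label{eq.bounds}
D_x(\cF_x) \le \sum_\nu \rho_\nu(x-c_\nu)_+,
\qquad
D_x(\cK_x) \le \sum_j (x-b_j)_+.
\end{equation}
The two left-hand sides add up to $\sum_i(x-a_i)_+$. Hence the continuous
function
$$
\psi(x):=\sum_\nu \rho_\nu(x-c_\nu)_+ +\sum_j (x-b_j)_+ -\sum_i(x-a_i)_+
$$
is non-negative.

Let $b$ be the largest $b_j$, and take $x$ with $b-1<x<b$. By the hypothesis on
the components, $\cK_x$ is all of $\bigoplus_j \cL_{b_j}^{-1}$. Thus
$D_x(\cK_x)=\sum_j(x-b_j)$, and the second inequality in (\ref{eq.bounds}) is
strict. So $\psi(x)>0$.

For $y$ sufficiently large we conclude that
$$
0<2\int_{-\infty}^y \psi(x)\,dx=
\sum_\nu\rho_\nu(y-c_\nu)^2+\sum_j(y-b_j)^2-\sum_i(y-a_i)^2.
$$
The coefficients of $y^2$ and of $y$ on the right are zero because rank and
degree are additive. The constant term gives the result.
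\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.free}]
By Lemma \ref{lem.hull} we may replace $M$ by $\widetilde M$. The minimal
resolution of the right module $M$ then has the form
$$
0 \to \bigoplus_j A(-b_j) \to \bigoplus_i A(-a_i) \to M \to 0.
$$
Let $q_a$ be the number of $a_i$ equal to $a$, minus the number of $b_j$ equal
to $a$. The $q_a$ are the coefficients of the Hilbert series of $M$ divided by
that of $A$. They are therefore also the alternating sums of the graded Betti
numbers of the left module $M$, which has a finite free resolution.

The element $g$ is a non-zero-divisor on $M$ on both sides, so both resolutions
remain exact modulo $g$. By (\ref{eq.shifts}) we get an exact sequence
\begin{equation}
\label{eq.res}
0 \to \bigoplus_j \cL_{b_j}^{-1} \to \bigoplus_i \cL_{a_i}^{-1}
\to (M/Mg)^r \to 0,
\end{equation}
and the formulas
$$
\det (M/Mg)^r=-\sum_a q_a[\cL_a],
\qquad
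\det (M/gM)^\ell=\sum_a q_a[\cL_{-a}].
$$
By (\ref{eq.asq}),
\begin{equation}
\label{eq.first}
\det (M/gM)^\ell-\det (M/Mg)^r=\Bigl(\sum_i a_i^2-\sum_j b_j^2\Bigr)\e.
\end{equation}

We now compute the left-hand side in another way. For $N \in \sC$ put
$$
\lambda(N):=\sum_{m \ge 0} \det (g^mN/g^{m+1}N)^\ell.
$$
By the Schreier refinement theorem, any finite filtration whose factors are
left $B$-modules gives the same sum. Hence $\lambda$ is additive, and it
factors through $K_0(\overline{\sC})$. Let $N_{(m)}$ be the factors of the
filtration $g^m(M/Mg)$ of $M/Mg$. They are finite $B$-$B$-bimodules. By Lemma
\ref{lem.two}, almost all of them are zero and
$$
\det (M/gM)^\ell=\lambda(M/gM)=\lambda(M/Mg)=\sum_m \det N_{(m)}^\ell.
$$
On the other hand, $(M/Mg)^r$ is filtered by the sheaves $N_{(m)}^r$. Apply
Proposition \ref{prop.curve} to each $N_{(m)}$. We obtain a filtration of
$(M/Mg)^r$ by semistable bundles $\cG_\nu$ for which the left-hand side of
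(\ref{eq.first}) is $\sum_\nu \rk(\cG_\nu)c(\cG_\nu)^2\e$. Since $\e \ne 0$,
$$
\sum_i a_i^2-\sum_j b_j^2=\sum_\nu \rk(\cG_\nu)\,c(\cG_\nu)^2.
$$

The resolution of $M$ is minimal, so the components in (\ref{eq.res}) with
$a_i \ge b_j$ are zero. Lemma \ref{lem.convex} now shows that there are no
$b_j$. Thus $M$ is free as a right module.

By symmetry, $M$ has finite codimension in a torsion-free bimodule $M'$ that is
free as a left module. Since $\Ext^1_A(k,A)=0$, the inclusion $M \to M'$ splits
as a map of right modules. A complement is finite dimensional and torsion-free,
so it is zero. Hence $M=M'$.
\end{proof}

\begin{theorem}
\label{thm.split}
An elliptic regular algebra $A$ whose automorphism has infinite order is a
splinter. In particular, if $R$ is a finite extension of $A$, then
$JR \cap A=J$ for every right ideal $J$ of $A$.
\end{theorem}
\begin{proof}
Let $T$ be the torsion submodule of the right $A$-module $R$. It is a left
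ideal of $R$, and $T \cap A=0$. Thus $M=R/T$ is a non-zero $R$-$A$-bimodule. By
Lemma \ref{lem.torsion} it is a finite torsion-free $A$-$A$-bimodule. Formula
(\ref{eq.hull}) shows that $\widetilde M$ is again a left $R$-module.

By Theorem \ref{thm.free}, $\widetilde M$ is a non-zero free left $A$-module.
Choose a member $m$ of a homogeneous basis, and let $\pi:\widetilde M \to A$ be
the corresponding coordinate function. The map $r \mapsto \pi(rm)$ is a left
$A$-linear retraction $R \to A$. It sends $JR$ into $J$, which proves the last
statement. A right linear retraction exists by symmetry.
\end{proof}

A map $f$ is {\sf faithfully flat} if $f^*$ is exact and faithful.

\begin{corollary}
\label{cor.flat}
Let $R$ be a prime finite extension of $A$. Write $X=\Projnc A$ and
$Y=\Projnc R$, and let $f:Y \to X$ be the induced map. Then
\begin{enumerate}
\item $f_*\cO_Y$ is a direct sum of modules of the form $\cO_X(n)$;
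\item $f$ is faithfully flat;
\item $H^1(Y,\cO_Y(n))=0$ for all $n \in \ZZ$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $T$ be as in the previous proof. By Lemma \ref{lem.torsion}(2) it is also a
right ideal of $R$, and by Lemma \ref{lem.torsion}(1) its right annihilator is
non-zero. Since $R$ is prime, $T=0$. Hence $R$ has finite codimension in the
bimodule $\widetilde R$, which is free on both sides. This proves (1).

(2) Let $N$ be a right $A$-module. Then
$\Tor_1^A(N,R) \cong \Tor_2^A(N,\widetilde R/R)$, and this is killed by
$A_{\ge n}$ for large $n$. Since $R/A_{\ge n}R$ is finite dimensional,
$\Tor_1^A(N,R)$ is zero as a $Y$-module. So $f^*$ is exact. By Theorem
\ref{thm.split} the map $N \to N \otimes_A R$ is injective, so $f^*$ is
faithful.

(3) The functors $f^*$ and $f_*$ are exact and $f^*\cO_X=\cO_Y$. Therefore
$H^1(Y,\cO_Y(n)) \cong H^1(X,f_*\cO_Y(n))$. This is zero by (1), because
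$H^1(X,\cO_X(m))=0$ for all $m$ \cite[Theorem 8.1]{AZ}.
\end{proof}

{\bf Remark.}
Theorem \ref{thm.split} also covers extensions that multiply degrees, that is,
those with $A_i \subset R_{mi}$ for a fixed $m$. The Veronese subalgebra
$R^{(m)}$ is then a finite extension of $A$, and it is a direct summand of $R$
as an $A$-$A$-bimodule.

\section{Algebras finite over their centers and an example}
\label{sect.PI}

\begin{theorem}
\label{thm.PI}
Let $A$ be a regular algebra of dimension $n \ge 3$ that is a finite module
over its center. Then $A$ has a connected graded finite extension of which it is
a direct summand neither as a left nor as a right module.
\end{theorem}
\begin{proof}
By the Artin--Tate lemma and Noether normalization, $A$ is finite over a graded
central polynomial ring $S$. We may take the variables to have equal degrees.
The local cohomology of $A$ is the same over $S$ as over $A$
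\cite[Theorem 8.3]{AZ}, so it is concentrated in degree $n$. Hence $S$ has $n$
variables and $A$ is a free $S$-module, of rank $r$ say. Write
$S=k[x,y,z,x_4,\ldots,x_n]$.

Consider the graded $S$-module of column vectors
$$
M:=\{(u,v) \in S^2 \; | \; yu+zv \in xS\},
$$
and let $\Lambda=\End_S(M)$. The matrices
$$
\xi=\begin{pmatrix} x&0\\0&-x\end{pmatrix},\quad
\alpha=\begin{pmatrix} 0&x\\0&0\end{pmatrix},\quad
\beta=\begin{pmatrix} 0&0\\-x&0\end{pmatrix},\quad
\phi=\frac1x\begin{pmatrix} yz&z^2\\-y^2&-yz\end{pmatrix}
$$
are homogeneous elements of $\Lambda$ of positive degree. Indeed, the first three
send $S^2$ into $xS^2 \subset M$, and $\phi$ sends $(u,v)$ to $(yu+zv)/x$ times
the element $(z,-y)$ of $M$. They satisfy
\begin{equation}
\label{eq.monomial}
yz\,\xi=x^2\phi-z^2\alpha-y^2\beta.
\end{equation}

Let $\eta:S \to \Lambda$ be the homomorphism that sends $x$ to $\xi$ and each of
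the other variables to the corresponding scalar. It is injective. Since
$\xi^2=x^2$, it agrees with the scalar embedding on
$S_0:=k[x^2,y,z,x_4,\ldots,x_n]$.

Choose a homogeneous $S$-basis of $A$. Left multiplication embeds $A$ in the
graded ring $\End_S(A)=M_r(S)$, and sends $S$ to the scalar matrices. Applying
$\eta$ to the entries gives a graded embedding $A \to M_r(\Lambda)$. Let $R$ be
the subalgebra generated by $A$ and the matrices $\alpha I$, $\beta I$,
$\phi I$, where $I$ is the $r \times r$ identity matrix. It is generated in
positive degrees, so it is connected graded. The subring $S_0$ of $A$ is central
in $M_r(\Lambda)$, and $M_r(\Lambda)$ is a noetherian $S_0$-module. Hence $R$ is
a finite extension of $A$.

The elements $x^2$, $y^2$, $z^2$ of $A$ are central in $R$. By
(\ref{eq.monomial}), the element $xyz$ of $A$ belongs to $(x^2,y^2,z^2)R$. A
left or right linear retraction $R \to A$ would give
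$xyz \in (x^2,y^2,z^2)A$. This is impossible, because $A$ is faithfully flat
over $S$.
\end{proof}

\begin{corollary}
\label{cor.iff}
Let $A$ be a three-dimensional Sklyanin algebra with automorphism $\s$. The
following are equivalent:
\begin{enumerate}
\item $A$ is a splinter;
\item $A$ is not a finite module over its center;
\item $\s$ has infinite order.
\end{enumerate}
\end{corollary}
\begin{proof}
Artin, Tate and Van den Bergh proved that (2) and (3) are equivalent
\cite[Theorem 7.1]{ATV2}. Theorem \ref{thm.split} shows that (3) implies (1),
and Theorem \ref{thm.PI} shows that (1) implies (2).
\end{proof}

The extension built in Theorem \ref{thm.PI} has nilpotent elements. The next
example shows that the failure persists for domains.

\begin{example}
\label{eg.domain}
Suppose that $\operatorname{char} k \ne 2$. The standard graded polynomial ring
$k[x,y,z]$ has a finite extension $R$ that is a connected graded domain, and of
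which it is not a direct summand on either side.
\end{example}
\begin{proof}
Let $S_0=k[w,y,z]$ with $\deg w=2$, and let $F$ be its field of fractions. Let
$C$ be the Clifford algebra over $S_0$ with generators $x,a,b$ of degrees
$1,4,4$ and relations
\begin{gather*}
x^2=w, \qquad a^2=w^2yz^3, \qquad b^2=w^3yz,\\
xa+ax=xb+bx=0, \qquad ab+ba=-wy^2z^4.
\end{gather*}
It is a free $S_0$-module and contains $k[x,y,z]$. In $C[w^{-1}]$ define
$$
\phi:=w^{-1}(xy^4z^5+z^6a+y^6b).
$$
This is homogeneous of degree $8$, and
\begin{align*}
\phi^2&=yz^{15}+wy^{13}z, & x\phi+\phi x&=2y^4z^5,\\
a\phi+\phi a&=2wyz^9-y^8z^4, & b\phi+\phi b&=2w^2y^7z-y^2z^{10}.
\end{align*}
The $S_0$-algebra $R$ generated by $x,a,b,\phi$ is therefore spanned by the
sixteen ordered square-free monomials in these elements. So it is a connected
graded finite extension of $k[x,y,z]$. The definition of $\phi$ gives
$xy^4z^5 \in (x^2,y^6,z^6)R$, and $x^2,y^6,z^6$ are central. Hence there is no
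retraction on either side.

It remains to show that $C \otimes_{S_0} F$ is a division ring. The elements $x$
and $a$ generate the quaternion algebra $(w,yz)_F$. Subtract an $F$-multiple of
$a$ from $b$ to obtain an element $b'$ that anticommutes with $a$. Then
$\zeta=xab'$ is central, and
$$
\zeta^2=(wyz^2)^2\,\delta,
\qquad \hbox{where } \delta=-w\bigl(w^3-\tfrac14 y^2z^4\bigr).
$$
Since $w$ divides $\delta$ exactly once, $F(\sqrt\delta)$ is a quadratic field
extension of $F$, and
$$
C \otimes_{S_0} F \cong (w,yz)_F \otimes_F F(\sqrt\delta).
$$
Modulo $y$ we have $\delta \equiv -w^4$, a non-zero square. By Hensel's lemma,
$F(\sqrt\delta)$ embeds over $F$ in $k(w,z)((y))$. Over this field $(w,yz)$ is a
division algebra, because $yz$ is a uniformizer and $w$ is not a square in the
residue field. Hence $C \otimes_{S_0} F$ is a division ring, and $R$ is a
domain.
\end{proof}

\end{document}
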